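\documentclass[twocolumn,pra,aps,amsmath,amssymb,floatfix]{revtex4-2}
\usepackage[colorlinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Spin-mechanical gravimeter beyond the spin coherence time, and its ultimate precision}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a gravimeter made of a mechanical resonator and one nitrogen-vacancy spin does not need the spin to stay coherent for a mechanical period. Two short Ramsey measurements are made half a period apart, along randomized axes. The product of their outcomes carries the gravitational phase, and its statistics do not depend on the motional state. Interleaving such pairs outperforms every closed single-loop interferometer in a static trap, by a factor that can be arbitrarily large. For a soft resonator the sensitivity tends to the thermal noise floor, without cooling or quantum memory. We also find the exact optimum over all adaptive strategies that read the resonator through dephasing spins. Our bound for a microgram resonator at 10~mK gives an intrinsic sensitivity of about $4\times10^{-11}\,\mathrm{m\,s^{-2}/\sqrt{Hz}}$.
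\end{abstract}

\maketitle

\section{Introduction}

A mechanical resonator combines a large mass with very low dissipation, which makes it attractive for compact gravimetry \cite{Qvarfort,Rademacher}. Levitated microgram masses have reached quality factors above $10^7$ \cite{Hofer}, and a levitated magnet has detected the gravity of laboratory masses \cite{Fuchs}. The motion of such magnets can be read with nitrogen-vacancy (NV) centers \cite{Gieseler,Ferro}.

Scala \emph{et al.} found that a spin coupled to a resonator for one period $t_0$ acquires a gravitational phase that is independent of the thermal motion \cite{Scala}. Chen and Yin turned this into a gravimeter \cite{ChenYin}. Their phase grows as $t_0^3$, but $t_0$ cannot much exceed the spin coherence time $T_2$. Later proposals enlarge the phase of a levitated nanodiamond \cite{Wang}, entangle many spins \cite{Montenegro}, or use a transmon \cite{Wani}. Premawardhana \emph{et al.} study pulse sequences shorter than a period and estimate their projection, thermal and backaction noise \cite{Prema}. Huo, An and Li remove the spin altogether. With a mechanical cat qubit they predict about $0.1\,\mu\mathrm{Gal}/\sqrt{\mathrm{Hz}}$, or $10^{-9}\,\mathrm{m\,s^{-2}/\sqrt{Hz}}$ \cite{Huo}.

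Our approach builds on three known ideas. Positions half a period apart commute, which is the basis of stroboscopic measurement \cite{Caves}. Asadian, Brukner and Rabl showed that correlations between Ramsey outcomes probe modular variables of a resonator \cite{Asadian}. In correlation spectroscopy, the product of the outcomes of two unentangled qubits keeps a fringe of half contrast under common phase noise \cite{Chwalla}. Repeated qubit measurements have also been proposed recently for sensing displacements of an oscillator prepared in its vacuum \cite{Mentesoglu}.

Here we remove the condition $t_0\lesssim T_2$ while keeping the exact immunity to the motional state. We obtain the full statistics of the signal, including backaction to all orders. As the resonator is softened, the sensitivity tends to the floor set by its force noise, which a single closed loop misses by at least a factor $\sqrt e$. We then determine the best sensitivity that any strategy can extract through the spins, Eq.~\eqref{eq:opt}. With ideal readout, our scheme is within a factor 3.6 of this optimum whenever the resonator is slow compared with the dephasing and the optimum lies above the standard quantum limit.

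\section{The scheme}

We consider a magnet that is levitated or carried by a cantilever, and that moves vertically near an NV center in a fixed diamond. In the rotating frame of the spin,
\begin{equation}\label{eq:H}
H=\frac{p^2}{2m}+\frac{m\omega^2z^2}{2}-m[g+a(t)]z+\frac{\hbar}{2}[\kappa z+\delta(t)]S_z .
\end{equation}
Here $\kappa=2\gamma_eB_g$, with $\gamma_e$ the electron gyromagnetic ratio and $B_g$ the field gradient. (The convention of Ref.~\cite{ChenYin} gives twice this $\kappa$.) A constant supporting force only offsets $g$. On the states $|\pm1\rangle$ we write $S_z=\sigma^z$ and $\sigma^+=|{+1}\rangle\langle{-1}|$.

The noises $a$ and $\delta$ are independent, Gaussian and white, with zero mean and two-sided spectral densities $S_a$ and $2/T_2$. The coherence between $|\pm1\rangle$ thus decays as $e^{-t/T_2}$. A bath at temperature $T$ gives
\begin{equation}\label{eq:Sa}
S_a=\frac{2\omega k_BT}{Qm},
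\end{equation}
where $Q\gg1$ is the quality factor. We keep this heating and neglect the friction. Pulses are instantaneous. Every result before Sec.~\ref{sec:sys} follows from this model without further approximation.

Choose an odd integer $N\ge3$ and divide time into slots of length $\Delta=\pi/N\omega$, so that $N$ slots make half a period. At the start of slot $n$, prepare the spin in $(|{+1}\rangle+|{-1}\rangle)/\sqrt2$. After a time $\tau\le\Delta$, measure
\begin{equation}
e^{-i\theta_n}\sigma^++e^{i\theta_n}\sigma^-
\end{equation}
and record the outcome $s_n=\pm1$. For the rest of the slot the spin is in $|0\rangle$ and exerts no force. Each outcome is misread independently with probability $(1-C_0)/2$.

We pair slot $2j$ with slot $2j+N$, for $j=0,\dots,M-1$. Since $N$ is odd, no slot is used twice. The few unpaired slots at the two ends are run as well and their outcomes discarded, so the run lasts $(2M+N-1)\Delta$. For each pair we draw $\alpha_j\in\{0,\pi/2\}$ with a fair coin and set
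\begin{equation}
\theta_{2j}=\alpha_j,\qquad \theta_{2j+N}=\phi-\alpha_j .
\end{equation}
The signal is the average $\bar Y$ of the products $Y_j=s_{2j}s_{2j+N}$.

To calculate it, we give each slot its own qubit and postpone all measurements to the end. This is equivalent because the spin is reset and nothing depends on earlier outcomes. Let $f_n$ be the indicator function of $[n\Delta,n\Delta+\tau]$, and fix a realization of the noise. In the interaction picture of the first three terms of Eq.~\eqref{eq:H},
\begin{equation}\label{eq:zI}
\ddot z+\omega^2z=g+a,\quad [z(t),z(t')]=\frac{\hbar\sin\omega(t-t')}{im\omega}.
\end{equation}
The commutator is a number, so the Magnus series stops at second order:
\begin{equation}\label{eq:U}
U=\exp\Big(-\frac i2\sum_n\sigma^z_n\Phi_n\Big)\exp\Big(\frac i2\sum_{n,k}J_{nk}\sigma^z_n\sigma^z_k\Big),
\end{equation}
where $\Phi_n=\int f_n(\kappa z+\delta)\,dt$ and
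\begin{equation}
J_{nk}=\frac{\hbar\kappa^2}{8m\omega}\iint f_n(t)f_k(t')\sin\omega|t-t'|\,dt\,dt'.
\end{equation}

Let $h(t)=\sin\omega t$ for $0\le t\le\pi/\omega$ and $h=0$ elsewhere, and define
\begin{equation}\label{eq:y}
y_j(t)=\frac\kappa\omega\int f_{2j}(t')\,h(t-t')\,dt'\ \ge0 .
\end{equation}
The slope of $h$ jumps by $\omega$ at both ends of its support. Hence $\ddot y_j+\omega^2y_j=\kappa(f_{2j}+f_{2j+N})$. Since $y_j$ has compact support, two integrations by parts and Eq.~\eqref{eq:zI} give
\begin{equation}\label{eq:phase}
\Phi_{2j}+\Phi_{2j+N}=Ag+W_j+D_j,\quad A=\int y_j\,dt=\frac{2\kappa\tau}{\omega^2}.
\end{equation}
Here $W_j=\int y_ja\,dt$ and $D_j=\int(f_{2j}+f_{2j+N})\delta\,dt$. No operator of the resonator is left. The $D_j$ are independent with variance $4\tau/T_2$, and the $W_j$ have covariances
\begin{equation}
q_{jl}=S_a\int y_jy_l\,dt,\qquad 0\le q_{jl}\le q_{jj}\equiv q .
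\end{equation}
In the same way, the identity $\sin\omega|t|+\sin\omega|t-\pi/\omega|=2h(t)$ gives
\begin{equation}\label{eq:eps}
\epsilon_{jk}\equiv2(J_{2j,k}+J_{2j+N,k})=\frac{\hbar\kappa}{2m}\int f_ky_j\,dt\ \ge0 .
\end{equation}
This is the phase that the kick of slot $k$ imprints on pair $j$.

In the observable for $Y_j$, the terms $\sigma^+\sigma^-$ and $\sigma^-\sigma^+$ carry the factors $e^{\mp2i\alpha_j}$, which average to zero. What remains is $\sum_{\nu=\pm}e^{-i\nu\phi}R_j^\nu$, with $R_j^\pm=\sigma^\pm_{2j}\sigma^\pm_{2j+N}$. Take any set $\mathcal J$ of pairs. The operator $R=\prod_{j\in\mathcal J}R_j^{\nu_j}$ flips both spins of pair $j$ from $-\nu_j$ to $\nu_j$. By Eq.~\eqref{eq:phase}, this changes the first exponent of Eq.~\eqref{eq:U} by a number. In the second exponent, only terms with exactly one flipped spin change. Therefore
\begin{equation}
U^\dagger RU=R\exp\Big[i\sum_{j\in\mathcal J}\nu_j(Ag+D_j+X_j)\Big],
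\end{equation}
where $X_j=W_j-\sum_k'\epsilon_{jk}\sigma_k^z$ and the prime excludes all slots of the pairs in $\mathcal J$.

In the initial state $\langle R_j^\pm\rangle=1/4$, and the remaining $\sigma_k^z$ are independent fair signs. Summing over the $\nu_j$ and averaging over the noise and the readout errors, we obtain
\begin{equation}\label{eq:moments}
\E\prod_{j\in\mathcal J}Y_j=\E\prod_{j\in\mathcal J}\frac{C^2}{2}\cos(Ag-\phi+X_j),
\end{equation}
with $C=C_0e^{-\tau/T_2}$. These moments determine the joint distribution of the binary variables $Y_j$. That distribution is therefore \emph{the same for every initial state of the resonator}.

The physical picture is simple. Half a period reflects the resonator through its equilibrium point $g/\omega^2$, so the two Zeeman phases add up to a fixed value even when each one is random. A classical bit carries the first phase across the waiting time. This halves the contrast, but the bit does not decay, and about $N/2$ bits can wait at once while the spin keeps working. The frequency in $A=2\kappa\tau/\omega^2$ is no longer tied to $T_2$.

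\section{Noise estimation}

\subsection{Fringe visibility and random noise}

We define the sensitivity by $\eta^2=\lim_{t\to\infty}t\Var\hat g$, where $t$ is the total time and $\hat g$ is a locally unbiased estimator. For one pair, Eq.~\eqref{eq:moments} gives the fringe
\begin{equation}\label{eq:fringe}
\E Y_j=\frac{C^2V}{2}\cos(Ag-\phi),\quad V=e^{-q/2}{\prod_k}'\cos\epsilon_{jk},
\end{equation}
which does not depend on $j$. We work at mid-fringe, $Ag-\phi=-\pi/2$, and estimate $g$ linearly from $\bar Y$. The fringe order can be found beforehand with shorter $\tau$. We introduce the projection and backaction noise densities
\begin{equation}
S_p=\frac{2\omega^4\Delta}{C^4\kappa^2\tau^2},\qquad S_b=\frac{\hbar^2\kappa^2\tau^2}{4m^2\Delta},
\end{equation}
and the number $r=(\pi/2N)/\sin(\pi/2N)$, which is at most $\pi/3$ and tends to 1.

We need three sums over all integers $n$, valid for every $t$:
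\begin{equation}\label{eq:sums}
\begin{gathered}
\sum_nh(t+n\Delta)\le\frac{2r}{\omega\Delta},\qquad \sum_nh(t+2n\Delta)\le\frac{r}{\omega\Delta},\\
\sum_nh(t+n\Delta)^2=\frac N2 .
\end{gathered}
\end{equation}
The terms of the first sum are $\sin(x+\pi k/N)$, with $k=0,\dots,N-1$ and some $x\in[0,\pi/N)$. They add up to $\cos(x-\pi/2N)/\sin(\pi/2N)$, and their squares add up to $N/2$. For odd $N\ge3$ we have $\sum_k(-e^{i\pi/N})^k=0$. The even and odd terms then contribute equally, which gives the second bound.

Jensen's inequality in Eqs.~\eqref{eq:y} and \eqref{eq:eps} gives $q\le S_a(\kappa\tau/\omega)^2\pi/2\omega$ and $\sum_k\epsilon_{jk}^2\le(\hbar\kappa^2\tau^2/2m\omega)^2N/2$. The two bounds add up to
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{\pi\kappa^2\tau^2(S_a+S_b)}{2\omega^3}=\frac{\pi^2(S_a+S_b)}{NC^4S_p}.
\end{equation}
Assume $\Lambda<1$. Since $e^{-q}\ge1-q$ and $\cos^2\epsilon\ge1-\epsilon^2$, the visibility obeys $V^2\ge1-\Lambda$.

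Pairs that overlap in time are correlated. At mid-fringe and for $l\ne j$, Eq.~\eqref{eq:moments} reads
\begin{equation}
\begin{split}
\E Y_jY_l=\frac{C^4}{8}\Big[&e^{-q+q_{jl}}{\prod_k}'\cos(\epsilon_{jk}-\epsilon_{lk})\\
-{}&e^{-q-q_{jl}}{\prod_k}'\cos(\epsilon_{jk}+\epsilon_{lk})\Big].
\end{split}
\end{equation}
All factors have modulus at most 1, so the two products differ by at most the sum of the absolute differences of their factors. Thus
\begin{equation}
\E Y_jY_l\le\frac{C^4}{4}\Big(q_{jl}+\sum_k\epsilon_{jk}\epsilon_{lk}\Big).
\end{equation}
Equation~\eqref{eq:sums} gives $\sum_ly_l(t)\le rA/2\Delta$ and
\begin{equation}\label{eq:rowsums}
\begin{gathered}
\sum_lq_{jl}\le\frac{rA^2S_a}{2\Delta},\\
\sum_l\epsilon_{lk}\le\frac{\hbar\kappa\tau}{2m}\frac{rA}{2\Delta},\qquad
\sum_k\epsilon_{jk}\le\frac{\hbar\kappa\tau}{2m}\frac{rA}{\Delta}.
\end{gathered}
\end{equation}
With $Y_j^2=1$ and $r\ge1$, it follows that
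\begin{equation}
M\Var\bar Y\le1+\frac{C^4r^2A^2(S_a+S_b)}{8\Delta}.
\end{equation}
The slope of the fringe is $C^2VA/2$, and the time per pair tends to $2\Delta$. We arrive at our first main result,
\begin{equation}\label{eq:main}
\boxed{\ \eta^2\le\frac{S_p+r^2(S_a+S_b)}{1-\Lambda}\ }
\end{equation}
which holds for any motional state and any value of $\omega T_2$, provided $\Lambda<1$.

Now keep $m$, $S_a$, $T_2$, $C_0$, $\tau$ and $\Delta$ fixed, and soften the resonator by increasing $N$. Choose the gradient so that $S_p=S_a/\sqrt N$. Then $\kappa\propto N^{-7/4}$, $S_b=O(N^{-7/2})$ and $\Lambda=O(N^{-1/2})$, so
\begin{equation}\label{eq:floor}
\eta^2\le S_a\,[1+O(N^{-1/2})].
\end{equation}
We show below that no gravimeter with this force noise has $\eta^2<S_a$. A single spin therefore approaches the floor, however short its coherence time and however poor its readout. The required gradient even tends to zero.

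\subsection{Limits on the precision}

We first bound the interferometers of Refs.~\cite{Scala,ChenYin} and all their variants with $\pi$ pulses. In such a \emph{single loop} the spin stays in a superposition of $|\pm1\rangle$ for $|t|\le t_0/2$, with coupling $\kappa f(t)$ and $|f|\le1$. It is then measured, and the cycle is repeated. Immunity to the motional state requires the loop to close. That is, $\ddot y+\omega^2y=\kappa f$ must have a solution with $y=\dot y=0$ at both ends.

As in Eq.~\eqref{eq:phase}, the phase is $A_1g$ with $A_1=\int y\,dt$. The visibility is at most $e^{-t_0/T_2-q_1/2}$, where $q_1=S_a\int y^2dt\ge S_aA_1^2/t_0$. The quantum Fisher information per cycle is $A_1^2$ times the squared visibility, so
\begin{equation}
\eta_{\rm loop}^2\ge t_0A_1^{-2}\,e^{2t_0/T_2+q_1}.
\end{equation}
Using $e^{q_1}\ge eq_1$ gives $\eta_{\rm loop}^2\ge eS_a$, even for a time-dependent trap. In a static trap, $u=(1-\cos\omega t)/\omega^2$ satisfies $\ddot u+\omega^2u=1$ and $0\le u\le t^2/2$. Hence $|A_1|=\kappa|\int fu\,dt|\le\kappa t_0^3/24$. The function $576\,e^{2t_0/T_2}/t_0^5$ is smallest at $t_0=5T_2/2$, and so
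\begin{equation}\label{eq:loop}
\eta_{\rm loop}^2\ge\max\Big\{eS_a,\ \frac{875}{\kappa^2T_2^5}\Big\}
\end{equation}
for every trap frequency and pulse sequence. A GHZ state of $n_s$ independently dephasing spins has coupling $n_s\kappa$ and coherence time $T_2/n_s$, which raises the second bound. Using the states $|0\rangle,|{+1}\rangle$ replaces $\kappa,T_2$ by $\kappa/2,4T_2$, which lowers the second bound on $\eta_{\rm loop}$ by the fixed factor 16.

Our scheme passes both bounds. Equation~\eqref{eq:floor} passes the first. For the second, take $C_0=1$, $\tau=\Delta=T_2/4$, and a resonator heavy enough that $S_a$, $S_b$ and $\Lambda$ are negligible. Then $\eta^2=8e\omega^4/\kappa^2T_2$, and
\begin{equation}
\eta_{\rm loop}/\eta\ge6.3/(\omega T_2)^2 .
\end{equation}

Next we ask how well any strategy can do. Let $n_s$ spins couple as in Eq.~\eqref{eq:H}, with independent noises $\delta_i$. We allow arbitrary adaptive operations and measurements on the spins and on any number of noiseless ancillas. We also allow uniform feedback forces conditioned on the outcomes, and any preset modulation of the coupling with $|\kappa(t)|\le\kappa$. The resonator starts in a fixed state of finite momentum variance, centered at a fixed point or at its true equilibrium. Our second main result is that the infimum of $\eta^2$ over these strategies is exactly
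\begin{equation}\label{eq:opt}
\boxed{\ \eta_*^2=S_a+S_d,\qquad S_d=\frac{2\omega^4}{n_s\kappa^2T_2}\ }
\end{equation}
Limits from dephasing alone \cite{Huelga,DKG} and from a mechanical bath alone \cite{Latune,WanLasenby} are known, and the scaling of $S_d$ appears as an estimate in Ref.~\cite{Prema}. Equation~\eqref{eq:opt} says that the two limits simply add, for all parameters, with no cost from backaction or from the initial temperature.

For the lower bound we use classical simulation of the noise \cite{DKG}. Write $g=g_0+\varepsilon$, and translate $z$ by $\lambda\varepsilon/\omega^2$ with $0\le\lambda\le1$. The allowed controls are unchanged up to irrelevant phases. Up to a number, the Hamiltonian becomes the one for $g_0$, with
\begin{equation}
a\to a+(1-\lambda)\varepsilon,\qquad \delta_i\to\delta_i+\lambda\kappa(t)\varepsilon/\omega^2 .
\end{equation}
The record is therefore the output of an $\varepsilon$-independent process. Its independent inputs are the shifted noises and a translated initial state.

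White noise of density $S$ observed for a time $t$ holds Fisher information $t/S$ about its mean. The initial state holds at most $F_0=4\Var(p)/\hbar^2\omega^4$ about $\varepsilon$. Fisher information is additive and cannot grow under processing \cite{BC}, so
\begin{equation}\label{eq:F}
F\le t\Big[\frac{(1-\lambda)^2}{S_a}+\frac{\lambda^2}{S_d}\Big]+F_0 .
\end{equation}
Choosing $\lambda=S_d/(S_a+S_d)$ gives $F\le t/\eta_*^2+F_0$. The Cram\'er--Rao inequality then gives $\eta\ge\eta_*$. For $\lambda=0$ no translation is needed. The bound $\eta^2\ge S_a$ therefore also holds for nonlinear traps and for direct measurements of the resonator.

To attain Eq.~\eqref{eq:opt}, we keep our timing with $\tau=\Delta$ and replace the classical bits by a register of $K=n_sM$ qubits. Qubit $(j,i)$ is swapped into spin $i$ during slots $2j$ and $2j+N$. In unpaired slots the spins rest in $|0\rangle$. By Eqs.~\eqref{eq:U} and \eqref{eq:phase}, the register ends up disentangled from the resonator. The $J$ terms are known and independent of $g$, so we undo them, along with the phase $Ag_0$. Qubit $\mu=(j,i)$ is then rotated about $z$ by $A\varepsilon+W_j+D_{ji}$. The angles have variance $w=q+4\tau/T_2$. Two different qubits, in pairs $j$ and $l$, have covariance $c_{\mu\mu'}=q_{jl}$.

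As in frequency estimation \cite{UK}, we use a spin-squeezed input. Take a fixed finite superposition of symmetric states in which an even number of qubits is flipped away from $+x$. Then $\langle\sigma^y_\mu\rangle=0$, and $\langle\sigma^x_\mu\rangle\to1$ as $K\to\infty$. The matrix elements of $O/\sqrt K$, with $O=\sum_\mu\sigma_\mu^y$, converge to those of an oscillator quadrature. The coefficients of a truncated squeezed vacuum therefore make $\xi^2=\lim\langle O^2\rangle/K$ as small as we wish. By symmetry, $\langle\sigma^y_\mu\sigma^y_{\mu'}\rangle=[\xi^2-1+o(1)]/K$ for $\mu\neq\mu'$.

We measure $O$ at the end. At $\varepsilon=0$ its mean is zero, its slope is $KAe^{-w/2}[1+o(1)]$, and its variance is
\begin{equation}
\begin{split}
K+e^{-w}\sum_{\mu\ne\mu'}\big[&\langle\sigma^y_\mu\sigma^y_{\mu'}\rangle\cosh c_{\mu\mu'}\\
+{}&\langle\sigma^x_\mu\sigma^x_{\mu'}\rangle\sinh c_{\mu\mu'}\big].
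\end{split}
\end{equation}
Each qubit has a bounded number of partners with $c_{\mu\mu'}\neq0$, so the $\cosh$ terms add up to $K[\xi^2-1+o(1)]$. For the other terms we use $\sinh c\le c\sinh(q)/q$ and Eq.~\eqref{eq:rowsums}. Letting $M\to\infty$ gives
\begin{equation}
\eta^2\le\frac{\omega^4(e^{w}-1+\xi^2)}{2n_s\kappa^2\tau}+rS_a\frac{\sinh q}{q}.
\end{equation}
Now let $\xi\to0$, and then $N\to\infty$ at fixed $\omega$. Since $\tau\to0$ and $q=O(\tau^2)$, the right side tends to $S_d+S_a$. This proves Eq.~\eqref{eq:opt}. In particular, the Heisenberg scaling in $n_s$ found for short runs \cite{Montenegro} does not persist in long runs with independent dephasing.

The register is an idealization, and it is often worth little. Suppose that $n_s=1$, $C_0=1$, $\tau=\Delta$, and
\begin{equation}\label{eq:regime}
\omega T_2\le1,\qquad \eta_*^2\ge\hbar\omega^2/m .
\end{equation}
The second condition says that the optimum lies above the standard quantum limit for a static force. Let $N$ be the smallest odd integer with $N\ge4\pi/\omega T_2$. Then $N\ge13$ and $x=\tau/T_2$ lies in $[0.215,0.25]$. Hence $C^4\ge1/e$, $r^2\le1.01$ and $S_p=S_de^{4x}/x\le11S_d$.

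If $S_p<6\eta_*^2$, lower the gradient until $S_p=6\eta_*^2$, with $\eta_*$ still referring to the full gradient. In either case the identity $S_pS_b=\hbar^2\omega^4/2m^2C^4$ gives $S_b\le0.23\eta_*^2$. Equation~\eqref{eq:Lambda} gives $\Lambda S_p\le2.07(S_a+S_b)$ and $\Lambda\le0.43$. Equation~\eqref{eq:main} then yields $\eta^2\le S_p+5.41(S_a+S_b)$, which is below $12.7\eta_*^2$ in both cases. Thus one spin with classical memory achieves
\begin{equation}
\eta<3.6\,\eta_*
\end{equation}
throughout the regime \eqref{eq:regime}. Below the standard quantum limit, we have shown near-optimality only with the register.

\begin{table}[t]
\caption{Values of the closed-form bounds for $m=10^{-9}$~kg, $Q=10^8$, $\omega/2\pi=10$~Hz, $B_g=5\times10^4$~T/m, $C_0=0.9$ and one spin. Noise densities are in $\mathrm{m^2s^{-4}/Hz}$ and sensitivities in $\mathrm{m\,s^{-2}/\sqrt{Hz}}$.}
\label{tab}
\begin{ruledtabular}
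\begin{tabular}{lcc}
 & I & II\\ \hline
Bath temperature & 10 mK & 4 K\\
$T_2$ & 2 ms & 0.1 ms\\
$N$ & 125 & 1001\\
$\Delta,\ \tau$ ($\mu$s) & 400, 350 & 50, 25\\
$S_a$ & $1.7\times10^{-22}$ & $6.9\times10^{-20}$\\
$S_p$ & $1.0\times10^{-21}$ & $3.3\times10^{-20}$\\
$S_b$ & $2.6\times10^{-22}$ & $1.1\times10^{-23}$\\
$\Lambda$ & 0.11 & 0.085\\ \hline
This scheme, Eq.~\eqref{eq:main} & $4.0\times10^{-11}$ & $3.4\times10^{-10}$\\
Optimum, Eq.~\eqref{eq:opt} & $1.5\times10^{-11}$ & $2.7\times10^{-10}$\\
Single loop, Eq.~\eqref{eq:loop} & $9.4\times10^{-9}$ & $1.7\times10^{-5}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} gives two examples. In both, the thermal amplitude $z_T=\sqrt{k_BT/m\omega^2}$ gives $\kappa\tau z_T>10^3$, so a single Ramsey shot averaged over the thermal state shows no fringe. At equal $\kappa$ and $T_2$, the gains over the single-loop bound \eqref{eq:loop} are about $230$ and $5\times10^4$.

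Column I uses the $T_2$ of Ref.~\cite{ChenYin} with one twentieth of its gradient, and the mass, quality factor and temperature of Ref.~\cite{Huo}. The result is about 25 times below the sensitivity quoted in Ref.~\cite{Huo}. That gain comes from working at 10~Hz instead of 10~kHz, so we also compare at equal frequency. For a cat state with $n_c$ phonons and bath occupation $n_{\rm th}$, Ref.~\cite{Huo} finds
\begin{equation}
\eta_{\rm cat}^2=\frac{\pi\hbar\omega^2}{16n_cm}\,e^{2\pi(2n_{\rm th}+1)n_c/Q}.
\end{equation}
With $e^x\ge ex$ and $\hbar\omega(2n_{\rm th}+1)\ge2k_BT$, this is at least $(e\pi^2/8)S_a\approx3.35S_a$ for every cat size. Equation~\eqref{eq:floor} is below this value, and so is column II, where $\eta^2\le1.7S_a$. In column I an optimal cat would lie between our scheme and $\eta_*$, but it would have to be prepared in a mode with $n_{\rm th}\approx2\times10^7$.

\subsection{Systematic noise}\label{sec:sys}

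With a static gradient, a change of $g$ is equivalent to a static detuning of the spin. An echo that removes one also removes the other \cite{Scala,Pedernales}. Equation~\eqref{eq:F} extends this statement to all controls. Let $\delta$ be stationary and Gaussian, with a spectrum $S_\delta(\Omega)$ that is bounded away from zero and continuous at $\Omega=0$. The information about a shift lasting a time $t$ is at most
\begin{equation}
\int\frac{d\Omega}{2\pi}\frac{4\sin^2(\Omega t/2)}{\Omega^2S_\delta(\Omega)}=\frac{t}{S_\delta(0)}+o(t).
\end{equation}
Hence $\eta^2\ge S_a+\omega^4S_\delta(0)/n_s\kappa^2$ under any dynamical decoupling. A decoupled value of $T_2$, such as the 2~ms of Ref.~\cite{ChenYin} and column I, is usable only if the coupling is modulated too. Reversing the gradient at each $\pi$ pulse does this and leaves our formulas unchanged.

The remaining remarks are order-of-magnitude estimates for effects outside the model. A field drift $\delta B$ mimics $\delta g=\omega^2\delta B/B_g$, which is $8\times10^{-11}\,\mathrm{m/s^2}$ per nT in Table~\ref{tab}. A drift $\delta z$ of the diamond mimics $\omega^2\delta z$, which is $4\times10^{-9}\,\mathrm{m/s^2}$ per pm. These coefficients are about 125 and 2500 times smaller than at 500~Hz and $10^6$~T/m. Like other trapped sensors, the device measures changes of $g$ unless its offsets and scale factor are calibrated.

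Friction leaves a residual phase of about $\pi\kappa\tau z_T/2Q<10^{-4}$. A relative error in $\omega$ leaves a phase $\pi\kappa\tau z_T$ times that error, so $\omega$ must be known to much better than $2\times10^{-4}$. The pulses must cover the thermal Zeeman shift $\gamma_eB_gz_T/2\pi$, which is 0.3~MHz in column I and 5~MHz in column II.

Field curvature adds a phase $\kappa\tau z_T^2/L$, with $L=B_g/|\partial_z^2B|$. We thus need $L\gg0.2\,\mu$m in column I and $L\gg6\,\mu$m in column II. The latter calls for a second magnet that cancels the curvature, as suggested in Ref.~\cite{ChenYin}, or for mild precooling. Anharmonicity of the trap imposes a similar condition.

Platform vibration adds to $a(t)$, as it does in every gravimeter. Table~\ref{tab} gives intrinsic sensitivities, and reaching them requires strong isolation. Finally, $S_p$ scales as $C_0^{-4}$, so the scheme is best suited to single-shot spin readout.

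\section{Conclusion}

We have shown that the gravitational phase of a spin-mechanical interferometer survives when the spin is measured and reset while the loop is still open. Interleaved pairs of short Ramsey measurements free the mechanical period from the spin coherence time, and their signal is independent of the motional state. The resulting gravimeter passes both limits of single-loop interferometry and approaches the thermal floor with one spin. We have also proved that the optimal squared sensitivity of spin readout is $S_a+2\omega^4/n_s\kappa^2T_2$. It remains open whether a spin without quantum memory can stay within a constant factor of this optimum far below the standard quantum limit.

\end{document}
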